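# Compactness of the complex Green operator beyond property (P)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raich and Straube proved that properties $(P_q)$ and $(P_{n-1-q})$ imply compactness of the complex Green operator $G_q$. We give a necessary and sufficient condition, valid on every smooth bounded pseudoconvex domain and in every degree: compactness need only be tested on forms with holomorphic coefficients. In particular, all $G_q$ are compact if and only if the Szegő projection, or the Bergman projection, commutes with continuous functions modulo compact operators. We deduce that property (P) is needed only *in measure*. On Reinhardt domains this weaker condition is also necessary, and it is equivalent to an explicit geometric condition. It can hold when the boundary contains a complex manifold of dimension $n-2$.

## 1. Introduction

Throughout, $\Omega\subset\mathbb C^n$, $n\ge2$, is a bounded pseudoconvex domain, and "smooth" means that $b\Omega$ is $C^\infty$. Let $N_k$ be the $\bar\partial$-Neumann operator on $(0,k)$-forms. For smooth $\Omega$, let $G_k$ be the complex Green operator on $b\Omega$. The operators
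$$S_k=\bar\partial^*N_k\quad(1\le k\le n),\qquad R_k=\bar\partial_b^*G_k\quad(1\le k\le n-1)$$
give the $L^2$-minimal solutions of $\bar\partial$ and $\bar\partial_b$.

Let $P$ be the projection onto the Bergman space $A^2$, and $\Pi$ the projection onto the Hardy space $H^2=\ker\bar\partial_b\subset L^2(b\Omega)$. We write $f_b$ for the tangential part of a form $f$ on $b\Omega$. For real $\lambda\in C^2$ and a $(0,q)$-covector $u$, put
$$H_q[\lambda](u)=\sum_{|K|=q-1}{}'\ \sum_{j,k}\lambda_{z_j\bar z_k}u_{jK}\overline{u_{kK}},\qquad \sigma_q(\lambda)=\min_{|u|=1}H_q[\lambda](u).$$
Thus $\sigma_q(\lambda)$ is the sum of the $q$ smallest eigenvalues of the complex Hessian. Catlin's property $(P_q)$ [Ca] asks, for every $M$, for a function $0\le\lambda\le1$ with $\sigma_q(\lambda)\ge M$ near $b\Omega$.

### Previous results

Let $\Omega$ be smooth and $1\le q\le n-2$.

* Raich and Straube [RS] proved that $(P_q)$ and $(P_{n-1-q})$ imply compactness of $G_q$. They proved the converse on locally convexifiable domains. Raich [R] and Straube [S2] extended the sufficient condition to CR submanifolds. Sufficient conditions of a different kind, based on flows, are in [MS].
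* Khanh [Kh] proved that $G_q$ is compact if and only if $N_q$ and $N_{n-1-q}$ are. Hence (P) may be replaced by McNeal's condition $(\tilde P)$ [Mc].
* Wang, Yuan and Zhang [WYZ] recently constructed a smooth Reinhardt domain in $\mathbb C^3$ with a disc in its boundary and with $G_1$ and $N_1$ compact. So neither (P) nor $(\tilde P)$ is necessary.
* Fu and Straube [FS2, Remark 2] and D'Angelo (see [ŞZ]) asked whether commutators with the Bergman projection characterize compactness in the $\bar\partial$-Neumann problem. This is known for convex domains [FS1] and for smooth Hartogs domains in $\mathbb C^2$ [ŞZ]. See also [Z] for domains of bounded intrinsic geometry. The general result of [ÇŞ] concerns $N_k$ with $k\ge2$ and tests on all $\bar\partial$-closed forms.

### New results

For $0\le q\le n-1$ put
$$r=\max\{1,\min(q,n-1-q)\}.$$
In this notation the hypothesis of [RS] is $(P_r)$.

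**Theorem A.** *Let $\Omega$ be smooth and $0\le q\le n-1$. The following are equivalent.*

* (a) *$G_q$ is compact.*
* (b) *For every $J$ with $|J|=r$, the map $h\mapsto R_r\big((h\,d\bar z_J)_b\big)$ is compact on $H^2$.*
* (c) *For every $J$ with $|J|=r$, the map $h\mapsto S_r(h\,d\bar z_J)$ is compact on $A^2$.*
* (d) *$N_r$ is compact.*

*The equivalence of* (c) *and* (d) *holds for every $1\le r\le n$, without boundary regularity.*

For $1\le q\le n-2$, the equivalence (a)⇔(d) is Khanh's. The main new point is that (b) or (c) suffices. The case $r=1$ answers the question on commutators.

**Corollary.** *On any bounded pseudoconvex domain, $N_1$ is compact if and only if $[P,f]$ is compact for all $f\in C(\overline\Omega)$. If $\Omega$ is smooth, this is also equivalent to each of the following: $[\Pi,f]$ is compact for all $f\in C(b\Omega)$; $G_0$ is compact; all of $G_0,\dots,G_{n-1}$ are compact.*

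Theorem A lets us weaken the potential-theoretic hypothesis. A **$q$-weight** is a real function $\lambda\in C^2(\Omega\setminus Z)$ satisfying
$$\sum_{K}{}'\Big|\sum_j\lambda_{z_j}u_{jK}\Big|^2\le H_q[\lambda](u)\quad\text{for all }u.\tag{1}$$
Here $Z$ is the (possibly empty) zero set of a holomorphic function on $\Omega$ that is not identically zero. McNeal's $(\tilde P_q)$ provides, for every $M$, a $q$-weight with $Z=\emptyset$ and $\sigma_q(\lambda)\ge M$ everywhere near $b\Omega$.

**Definition.** $\Omega$ has **property $(MP_q)$**, or $(P_q)$ *in measure*, if for every sequence $h_\nu\to0$ weakly in $A^2$ there are $q$-weights $\lambda_\nu$ such that
$$\int_{\{\sigma_q(\lambda_\nu)\le M\}}|h_\nu|^2\,dV\longrightarrow0\quad\text{for every }M.$$

**Theorem B.** *Let $\Omega$ be smooth and $0\le q\le n-1$. Then*
$$(P_r)\ \Longrightarrow\ (\tilde P_r)\ \Longrightarrow\ (MP_r)\ \Longrightarrow\ G_q\text{ and }G_{n-1-q}\text{ are compact}.$$

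On Reinhardt domains the last implication is an equivalence. For such a domain put
$$\Omega^*=\Omega\setminus\{z_1\cdots z_n=0\},\qquad e_\beta=\frac{z^\beta}{z_1\cdots z_n},\qquad \Lambda=\{\beta\in\mathbb Z^n:e_\beta\in L^2(\Omega)\}.$$
For $\beta\in\Lambda$ let
$$E_\beta=\Big\{z\in\Omega^*:|z^\beta|>e^{-1}\sup_{\Omega^*}|z^\beta|\Big\}.$$
Let $\pi_J$ be the projection onto the coordinates in $J$.

**Theorem C.** *Let $\Omega$ be any bounded pseudoconvex Reinhardt domain and $1\le k\le n$. Then compactness of $N_k$, property $(MP_k)$, and the following condition are equivalent:*
$$\operatorname{vol}_{2k}(\pi_JE_\beta)\to0\ \text{ as }|\beta|\to\infty\text{ in }\Lambda,\quad\text{for every }|J|=k.\tag{$V_k$}$$
*If $\Omega$ is smooth, then $G_q$ is compact if and only if $(V_r)$ holds.*

In particular, the domain of [WYZ] satisfies $(MP_1)$. The next result shows that Theorem B is strictly stronger than the theorem of [RS], and than its $(\tilde P)$ version, in every dimension and degree that they cover.

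**Theorem D.** *For every $n\ge3$ there is a smooth bounded pseudoconvex domain in $\mathbb C^n$ that satisfies $(MP_1)$ and whose boundary contains a complex ball of dimension $n-2$. All its Green operators are compact, while $(P_k)$ and $(\tilde P_k)$ fail for every $k\le n-2$.*

The dimension $n-2$ is optimal, because a complex hypersurface in a smooth boundary prevents compactness of $N_1$ [ŞS]. We do not know whether $(MP_r)$ is necessary on every smooth domain.

## 2. Reduction to holomorphic coefficients

We use Hörmander's estimate [H] in the following form. Let $D$ be bounded and pseudoconvex, and let $\lambda\in C^2(\overline D)$ satisfy $\sigma_k(\lambda)>0$. If a $(0,k-1)$-form $v\in\operatorname{Dom}\bar\partial$ is orthogonal to $\ker\bar\partial$ in $L^2(D,e^{-\lambda})$, then
$$\int_D|v|^2e^{-\lambda}\le\int_D|\bar\partial v|_*^2\,e^{-\lambda}.\tag{2}$$
Here $|\cdot|_*$ is the pointwise norm dual to $H_k[\lambda]^{1/2}$.

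The key observation is that Gaussian weights have arbitrarily large curvature, while a sum of them can be nearly constant.

**Lemma 2.1.** *For every $t>0$ there are positive functions $w_1,\dots,w_m\in C^\infty(\mathbb C^n)$ and a constant $C_t$ such that every function $g\in\operatorname{Dom}\bar\partial\subset L^2(\Omega)$ satisfies*
$$\|g\|^2\le\frac2t\|\bar\partial g\|^2+C_t\sum_{i=1}^m\|P(w_ig)\|^2.$$

*Proof.* The integral $\int_{\mathbb C^n}e^{-t|z-a|^2}dV(a)$ is a positive constant independent of $z$. Truncating it and taking a Riemann sum gives finitely many functions $w_i=c_ie^{-t|z-a_i|^2}$, with $c_i>0$, such that
$$1\le\sum_iw_i\le2\quad\text{on }\overline\Omega.$$

Let $h_i$ be the orthogonal projection of $g$ onto $A^2$ in $L^2(\Omega,w_i\,dV)$. By (2),
$$\int|g-h_i|^2w_i\le\frac1t\int|\bar\partial g|^2w_i.$$
Also $\int|h_i|^2w_i=(w_ig,h_i)=(P(w_ig),h_i)$. Cauchy–Schwarz therefore gives
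$$\int|h_i|^2w_i\le(\inf_\Omega w_i)^{-1}\|P(w_ig)\|^2.$$
The left sides of the last two displays add up to $\int|g|^2w_i$. Sum over $i$. ∎

**Proposition 2.2.** *Let $1\le k\le n$. Then $N_k$ is compact if and only if the maps $T_Jh=S_k(h\,d\bar z_J)$, $|J|=k$, are compact on $A^2$.*

*Proof.* Necessity follows from $\|S_kf\|^2\le(N_kf,f)$.

For sufficiency, give $\mathcal D=\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*\subset L^2_{(0,k)}$ the squared norm $Q(u)=\|\bar\partial u\|^2+\|\bar\partial^*u\|^2$. We must show that the inclusion $\mathcal D\to L^2$ is compact [FS2, Lemma 1]. On every bounded pseudoconvex domain,
$$\sum_J{}'\|\bar\partial u_J\|^2\le Q(u),\qquad u\in\mathcal D;$$
see [S1, Corollary 2.13].

For $h\in A^2$ we have $h\,d\bar z_J=\bar\partial T_Jh$. Hence $(u_J,h)=(\bar\partial^*u,T_Jh)$, that is,
$$Pu_J=T_J^*\bar\partial^*u.$$
Multiplication by $w_i$ is bounded on $\mathcal D$. Applying Lemma 2.1 to each coefficient of $u$, and the last identity to $w_iu$, gives
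$$\|u\|^2\le\frac2tQ(u)+C_t\sum_{i,J}\|T_J^*\bar\partial^*(w_iu)\|^2.$$
Suppose $u_\nu\to0$ weakly in $\mathcal D$ and $Q(u_\nu)\le1$. The finite sum tends to zero because each $T_J^*$ is compact. So $\limsup\|u_\nu\|^2\le2/t$ for every $t$, and $u_\nu\to0$ in $L^2$. ∎

## 3. Proof of Theorem A

Proposition 2.2 gives (c)⇔(d). In this section $\Omega$ is smooth, and $W^s$ denotes the $L^2$-Sobolev space on $\Omega$. We use the following standard facts.

**(F1)** The operator $\bar\partial_b$ has closed range, and smooth forms are dense in its graph norm [CS]. With $R_0=R_n=0$,
$$G_q=R_q^*R_q+R_{q+1}R_{q+1}^*.$$
Moreover, $R_k$ is compact if and only if $R_{n-k}$ is [RS, §4 and Appendix].

**(F2)** If $N_k$ is compact, then so is $N_j$ for $j\ge k$. Also $S_k$ is then compact on $W^s$ for all $s\ge0$ ([KN]; [S1, Chapter 4]).

**(F3)** For large $t$, the orthogonal projections $P_{t,k}$ onto the $\bar\partial$-closed $(0,k)$-forms in $L^2(\Omega,e^{-t|z|^2})$, $k\ge0$, are bounded on $W^1$, and hence on $W^{1/2}$ ([Ko]; [CS, §6.1]).

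**(F4)** Let a Banach space $X$ be continuously and densely embedded in a Hilbert space $H$. A compact operator on $X$ that is symmetric for the inner product of $H$ extends to a compact operator on $H$ [L, Corollary II].

**(F5)** Harmonic functions in $W^{1/2}$ have $L^2$ boundary values, with $\|g\|_{L^2(b\Omega)}\lesssim\|g\|_{W^{1/2}}$. The single layer potential is bounded from $L^2(b\Omega)$ to $W^{3/2}$ and maps $C^\infty(b\Omega)$ to $C^\infty(\overline\Omega)$.

Let $\vartheta$ be the formal adjoint of $\bar\partial$. Let $\mathcal E$ be the Newtonian fundamental solution of $\bar\partial\vartheta+\vartheta\bar\partial=-\Delta/4$. For a compactly supported current $T$, put $\mathcal BT=\vartheta(\mathcal E*T)$, the Bochner–Martinelli–Koppelman transform. Then
$$T=\bar\partial\mathcal BT+\mathcal B\bar\partial T.\tag{3}$$
For a boundary form $v$ write $[v]=\bar\partial1_\Omega\wedge v$, so that $\bar\partial[v]=-[\bar\partial_bv]$. By (F5), the map $v\mapsto\mathcal B[v]|_\Omega$ is bounded from $L^2(b\Omega)$ to $W^{1/2}$.

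### (a)⇒(b)

By (F1), $R_k$ is compact for every $k\in\{q,q+1,n-q,n-1-q\}\cap[1,n-1]$. This set contains $r$.

### (b)⇒(c)

Fix $J$. Let $h\in A^2\cap W^{1/2}$ and $f=h\,d\bar z_J$. The boundary value of $h$ lies in $H^2$, and $\bar\partial(1_\Omega f)=[f_b]$.

Write $J=(j,J')$ and define the multiplication operator $\mu g=g\,\bar z_j\,d\bar z_{J'}$. Then $f=\bar\partial(\mu h)$, and $f_b=\bar\partial_b(\mu h)_b$ is exact. Consequently $1_\Omega f+[R_rf_b]$ is a $\bar\partial$-closed current. By (3), the form
$$Uh=\big(\mathcal B(1_\Omega f)+\mathcal B[R_rf_b]\big)\big|_\Omega$$
solves $\bar\partial Uh=f$ in $\Omega$.

The first term is bounded in $W^1$ by $C\|h\|_{L^2}$. The second depends compactly on $h$, with values in $W^{1/2}$, by (b). Thus $U:A^2\cap W^{1/2}\to W^{1/2}$ is compact.

Choose $t$ as in (F3). Since $\mu h-Uh$ is $\bar\partial$-closed, on $W^{1/2}$ we have
$$Y:=(I-P_{t,r-1})\,\mu\,P_{t,0}=(I-P_{t,r-1})\,U\,P_{t,0}.$$
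So $Y$ is compact on $W^{1/2}$. Its weighted $L^2$-adjoint $Y^*=P_{t,0}\,\mu^*(I-P_{t,r-1})$ is bounded on $W^{1/2}$. By (F4), $Y^*Y$ is compact on $L^2$, and hence so is $Y$. (The use of (F4) to change the Sobolev index follows [FS2, RS].)

For $h\in A^2$ we have $\bar\partial Yh=h\,d\bar z_J$. Therefore $\|S_r(h\,d\bar z_J)\|\le\|Yh\|$, which proves (c).

### (d)⇒(a)

We give a direct proof that includes the endpoint degrees. If $k\in\{q,q+1\}\cap[1,n-1]$, then $k\ge r$ and $n-k\ge r$. By (F1) and (F2), it suffices to show that *$R_k$ is compact whenever $N_k$ and $N_{n-k}$ are compact.* We identify $(n,j)$-forms with $(0,j)$-forms through the factor $dz_1\wedge\dots\wedge dz_n$.

Let $V$ and $\Gamma$ be smooth forms on $\overline\Omega$ of bidegrees $(0,k-1)$ and $(n,n-k-1)$. Put
$$F=1_\Omega\bar\partial V,\qquad \alpha=\bar\partial_bV_b,\qquad A=\mathcal B\bar\partial F=\mathcal B[\alpha],$$
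and define $F',\alpha',A'$ in the same way from $\Gamma$.

At a frequency $\xi\ne0$, choose an orthonormal coframe containing $\xi^{0,1}/|\xi^{0,1}|$. Then $\widehat A(\xi)$ is the part of $\widehat F(\xi)$ without this factor, and $\widehat F-\widehat A$ is the part with it. The same holds for $F'$ at $-\xi$. A nonzero product of bidegree $(n,n)$ contains the factor exactly once. Plancherel's theorem thus gives
$$\int_{\mathbb C^n}A\wedge A'=0=\int_{\mathbb C^n}(F-A)\wedge(F'-A'),$$
and so
$$\int_\Omega F\wedge F'=\int_\Omega A\wedge F'+\int_\Omega F\wedge A'.\tag{4}$$

In $\Omega$, the forms $A$ and $A'$ are smooth up to the boundary and are annihilated by $\bar\partial$ and $\vartheta$. Put $a=S_kA$ and $a'=S_{n-k}A'$. These are smooth on $\overline\Omega$ by (F2). Since $\vartheta a=0$ and $\vartheta\bar\partial a=\vartheta A=0$, the coefficients of $a$ are harmonic. The same is true of $a'$.

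By (F2) and (F5), the maps $\mathcal K\alpha=a_b$ and $\mathcal K'\alpha'=a'_b$ extend to compact operators from the ranges of $\bar\partial_b$ into $L^2(b\Omega)$. Stokes' theorem turns (4) into
$$\int_{b\Omega}V\wedge\alpha'=\int_{b\Omega}\mathcal K\alpha\wedge\alpha'+(-1)^k\int_{b\Omega}\alpha\wedge\mathcal K'\alpha'.$$

Under the wedge pairing, $\ker\bar\partial_b$ is the annihilator of the smooth exact forms $\alpha'$. Hence
$$\|R_k\alpha\|=\operatorname{dist}(V_b,\ker\bar\partial_b)\asymp\sup_{\|\alpha'\|\le1}\Big|\int_{b\Omega}V\wedge\alpha'\Big|\lesssim\|\mathcal K\alpha\|+\|(\mathcal K')^{t}\alpha\|,$$
where $(\mathcal K')^t$ is the transpose for this pairing. The inequality extends by density to the range of $\bar\partial_b$. Both operators on the right are compact, and $R_k$ vanishes on the orthogonal complement of that range. So $R_k$ is compact. ∎

**Proof of the Corollary.** For $h\in A^2$ we have $S_1(h\,d\bar z_j)=(I-P)(\bar z_jh)$. Since $z_jA^2\subset A^2$, we also have $[\bar z_j,P]=(I-P)\bar z_jP$.

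The continuous functions $f$ with $[P,f]$ compact form a closed self-adjoint algebra. By Stone–Weierstrass, (c) with $r=1$ says that this algebra is $C(\overline\Omega)$. The same argument applies to $\Pi$ and (b). Now use Theorem A and (F2). ∎

## 4. Proof of Theorem B

### (P) and $(\tilde P)$ imply (MP)

The first implication is known, and we recall the argument. Extend a function $\lambda$ from $(P_r)$ to $\overline\Omega$ with $0\le\lambda\le1$, keeping it unchanged near $b\Omega$. Take a Diederich–Fornæss exhaustion $\eta<0$, which is smooth, strictly plurisubharmonic, and tends to $0$ at $b\Omega$.

For large $C$, the function $\psi=\lambda-1+C\eta$ satisfies $\psi\le0$ and $H_r[\psi]\ge0$. Then $e^\psi$ satisfies (1), and $\sigma_r(e^\psi)\ge e^{-2}M$ near $b\Omega$.

Now assume $(\tilde P_r)$. For each $m$ there is an $r$-weight $\lambda^{(m)}$ for which $\{\sigma_r(\lambda^{(m)})\le m\}$ is compact in $\Omega$. A weakly null sequence $h_\nu\in A^2$ tends to zero uniformly on compact sets. Taking $\lambda_\nu=\lambda^{(m(\nu))}$ with $m(\nu)\to\infty$ slowly enough gives $(MP_r)$.

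### (MP) implies compactness

By Theorem A it remains to prove the following.

**Proposition 4.1.** *On any bounded pseudoconvex domain, $(MP_k)$ implies that $N_k$ is compact.*

*Proof.* Let $\lambda$ be a $k$-weight with $\sigma_k(\lambda)>0$, and let $f\in L^2_{(0,k)}$ be $\bar\partial$-closed. We first show that
$$\|S_kf\|^2\le4\int_\Omega\frac{|f|^2}{\sigma_k(\lambda)}.\tag{5}$$
This is an estimate of Donnelly–Fefferman type, and we use the argument of [BC].

Let $D\Subset\Omega\setminus Z$ be pseudoconvex, and let $v$ be the solution of $\bar\partial v=f$ that is minimal in $L^2(D,e^{-\lambda/2})$. Then $e^{\lambda/2}v$ is orthogonal to $\ker\bar\partial$ in $L^2(D,e^{-\lambda})$. By (2),
$$\int_D|v|^2\le\int_D\big|f+\tfrac12\bar\partial\lambda\wedge v\big|_*^2.$$
Condition (1) gives $|\bar\partial\lambda\wedge v|_*\le|v|$ by duality, and $|f|_*^2\le|f|^2/\sigma_k(\lambda)$. The triangle inequality now gives $\int_D|v|^2\le4\int_D|f|^2/\sigma_k(\lambda)$.

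Exhaust the pseudoconvex domain $\Omega\setminus Z$ by such $D$ and take a weak limit. The limit is in $L^2$, so the equation $\bar\partial v=f$ extends across $Z$ [De, VIII.7.3]. This proves (5).

Let $h_\nu\to0$ weakly in $A^2$, and take $\lambda_\nu$ from $(MP_k)$. Condition (1) is convex in $\lambda$, and $c|z|^2$ satisfies it for small $c>0$. Applying (5) to $(\lambda_\nu+c|z|^2)/2$ gives, for every $M>0$,
$$\|S_k(h_\nu\,d\bar z_J)\|^2\le\frac8M\|h_\nu\|^2+\frac8c\int_{\{\sigma_k(\lambda_\nu)\le M\}}|h_\nu|^2.$$
So the left side tends to zero, and Proposition 2.2 applies. ∎

## 5. Proof of Theorem C

After a dilation, $\Omega$ lies in the unit polydisc. Write $z_j=e^{x_j+i\theta_j}$. The logarithmic image $\mathcal C$ of $\Omega^*$ is an open convex subset of $(-\infty,0)^n$. The functions $e_\beta$, $\beta\in\Lambda$, form an orthogonal basis of $A^2$, and
$$|e_\beta|^2dV=e^{2\beta\cdot x}dx\,d\theta.$$

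For $\beta\in\Lambda$, each set $\{x\in\mathcal C:\beta\cdot x>a\}$ is open, convex and of finite volume, hence bounded. So $s_\beta=\sup_{\mathcal C}\beta\cdot x$ is attained on $\overline{\mathcal C}$. Define the caps
$$K_\beta(L)=\{x\in\mathcal C:\beta\cdot x>s_\beta-L\}.$$
Then $K_\beta(1)$ is the logarithmic image of $E_\beta$.

For $L\ge1$, the homothety of ratio $1/L$ about a maximum point maps $K_\beta(L)$ into $K_\beta(1)$. Thus $\operatorname{vol}K_\beta(L)\le L^n\operatorname{vol}K_\beta(1)$. Summing over the layers $K_\beta(j+1)\setminus K_\beta(j)$ gives
$$\|e_\beta\|^2\asymp e^{2s_\beta}\operatorname{vol}K_\beta(1),\qquad \int_{\{x\notin K_\beta(L)\}}|e_\beta|^2dV\le\delta(L)\|e_\beta\|^2,\tag{6}$$
uniformly in $\beta$, where $\delta(L)\to0$ as $L\to\infty$.

**Lemma 5.1.** *Condition $(V_k)$ fails if and only if there are $J$ with $|J|=k$ and constants $L\ge1$, $\kappa,c>0$ such that, for infinitely many $\beta\in\Lambda$,*
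$$\operatorname{vol}_k\big(\pi_JK_\beta(L)\cap[-\kappa,0]^k\big)\ge c.\tag{7}$$
*In that case one can also arrange that $\pi_JK_\beta(L)\subset[-\kappa,0]^k$ for these $\beta$.*

*Proof.* We have
$$\operatorname{vol}_{2k}(\pi_JE_\beta)=(2\pi)^k\int_{\pi_JK_\beta(1)}e^{2(y_1+\dots+y_k)}dy.\tag{8}$$
The integrand is bounded and integrable on the negative orthant. So failure of $(V_k)$ implies (7) with $L=1$ and $\kappa$ large.

Conversely, assume (7). Let $\mathbf 1_J$ be the indicator vector of $J$, and put
$$X=\{x\in K_\beta(L):x_j\ge-\kappa\text{ for }j\in J\},\qquad \beta'=\beta+\mathbf 1_J\in\Lambda,\qquad L'=L+k\kappa.$$
We have $s_{\beta'}\le s_\beta$, and $\beta'\cdot x>s_\beta-L'$ on $X$. Hence $X\subset K_{\beta'}(L')$ and $s_{\beta'}>s_\beta-L'$. For $x\in K_{\beta'}(L')$ and $j\in J$,
$$x_j\ge\beta'\cdot x-\beta\cdot x>s_{\beta'}-L'-s_\beta>-2L'.$$
So (7) and the additional inclusion hold for $\beta'$, $L'$ and $\kappa'=2L'$. By the homothety, $\pi_JK_{\beta'}(1)$ has volume at least $c(L')^{-k}$. It lies in $[-\kappa',0]^k$, so (8) shows that $(V_k)$ fails. ∎

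### Compactness of $N_k$ implies $(V_k)$

We test the equation on analytic balls, in the spirit of [FS1]. Suppose $(V_k)$ fails, and let $K=K_\beta(L)$ be as in Lemma 5.1, with the additional inclusion. All constants below are independent of $\beta$.

The convex set $\pi_JK$ lies in a fixed cube and has volume at least $c$. It therefore contains a regular simplex of fixed size. Lift the vertices to $K$ and interpolate affinely. This gives a fixed $\varepsilon>0$, a point $p\in K$, and a real linear map $A:\mathbb R^k\to\mathbb R^n$ such that
$$\pi_JA=I,\qquad p+Ay\in K\quad\text{for }|y|<2\varepsilon.$$

For $w\in\frac12(p+K)+i[0,2\pi)^n$ and $\zeta\in\mathbb C^k$ with $|\zeta|<\varepsilon$, put
$$\Phi_w(\zeta)=\exp(w+A\zeta),$$
with the exponential taken coordinatewise. By convexity $\operatorname{Re}(w+A\zeta)\in K$, so $\Phi_w$ maps into $\Omega^*$. Cauchy's estimates bound its derivative uniformly on $|\zeta|<\varepsilon/2$.

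Let $v=S_k(e_\beta\,d\bar z_J)$, which is smooth in $\Omega$ by interior ellipticity. Put $\omega=v/e_\beta$ on $\Omega^*$. Then $\bar\partial\omega=d\bar z_J$, so
$$\bar\partial\,\Phi_w^*\omega=\overline{g_w}\,d\bar\zeta_1\wedge\dots\wedge d\bar\zeta_k,\qquad g_w(\zeta)=\exp\Big(\sum_{j\in J}w_j+\sum_{i=1}^k\zeta_i\Big).$$
Integrate against a fixed radial test function of integral one supported in $|\zeta|<\varepsilon/2$. The mean value property, integration by parts and Cauchy–Schwarz give
$$e^{-2k\kappa}\le|g_w(0)|^2\lesssim\int_{|\zeta|<\varepsilon/2}|\omega(\Phi_w(\zeta))|^2dV(\zeta).$$

Now integrate in $w$. For fixed $\zeta$, the map $w\mapsto w+A\zeta$ is a translation, so
$$\operatorname{vol}K\lesssim\int_{K\times[0,2\pi)^n}|\omega|^2dx\,d\theta\lesssim e^{-2s_\beta}\|v\|^2.$$
By (6), $\|S_k(e_\beta\,d\bar z_J)\|\gtrsim\|e_\beta\|$ along an infinite orthogonal sequence. So $N_k$ is not compact.

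### $(V_k)$ implies $(MP_k)$

The set $\mathcal C$ contains no line. Nesterov and Nemirovskii's theorem on self-concordant barriers [NN, Theorems 2.5.1 and 2.1.1] gives, after rescaling, a convex $F\in C^2(\mathcal C)$ and a constant $\gamma>0$ such that for $x\in\mathcal C$ and $\xi\in\mathbb R^n$,
$$(F'(x)\xi)^2\le F''(x)[\xi,\xi],\qquad F''(x)[\xi,\xi]<\gamma\ \Rightarrow\ x+\xi\in\mathcal C.\tag{9}$$

Put $\lambda(z)=F(x)$ on $\Omega^*$. Then $\lambda_{z_j}=F_j/(2z_j)$ and $\lambda_{z_j\bar z_l}=F_{jl}/(4z_j\bar z_l)$. The first part of (9), applied to real and imaginary parts, shows that $\lambda$ is a $k$-weight. Its complex Hessian is unitarily equivalent to the real matrix $\frac14(e^{-x_j}F_{jl}e^{-x_l})$.

**Claim.** For all $L\ge1$ and $M>0$, we have $\sigma_k(\lambda)>M$ over $K_\beta(L)$ for all but finitely many $\beta$.

Suppose not. For infinitely many $\beta$ there are then a point $x\in K_\beta(L)$ and a $k$-dimensional subspace $W\subset\mathbb R^n$ with
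$$F''(x)[\xi,\xi]\le4M|\eta|^2\quad\text{for }\eta\in W,\quad \xi_j=e^{-x_j}\eta_j.$$
By (9), $x\pm\xi\in\mathcal C$ when $|\eta|\le\varepsilon$, with $\varepsilon>0$ independent of $\beta$. This forces $|\beta\cdot\xi|<L$, and so $x+\xi\in K_\beta(2L)$.

By Cauchy–Binet, some $\pi_J|_W$ has determinant of modulus at least $\binom nk^{-1/2}$. We may assume $J$ is the same for all our $\beta$. Since $\pi_J$ is a contraction, the vectors $\pi_J\eta$ cover the closed ball of radius $\varepsilon'=\varepsilon\binom nk^{-1/2}$.

For $j\in J$, the inequality $x_j+\xi_j<0$ now gives $\varepsilon'e^{|x_j|}\le|x_j|$. Thus $\pi_Jx$ stays in a fixed bounded set. Since $e^{-x_j}\ge1$, the set $\pi_JK_\beta(2L)$ contains the ball of radius $\varepsilon'$ about $\pi_Jx$. By Lemma 5.1 this contradicts $(V_k)$, and the claim follows.

Fix $M$ and let $B=\{\sigma_k(\lambda)\le M\}$. The claim and (6) show that
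$$m_\beta:=\|e_\beta\|^{-2}\int_B|e_\beta|^2\longrightarrow0\quad\text{as }|\beta|\to\infty.$$
The set $B$ is torus invariant. So for $h=\sum c_\beta e_\beta/\|e_\beta\|$ we have $\int_B|h|^2=\sum m_\beta|c_\beta|^2$. This tends to zero along every weakly null sequence. Hence $(MP_k)$ holds, with the single weight $\lambda$.

Proposition 4.1 closes the cycle of implications. The statement on $G_q$ follows from Theorem A. ∎

## 6. Proof of Theorem D

As in [WYZ], we use a Reinhardt domain defined by a potential that vanishes to infinite order along a coordinate hyperplane. Theorem C makes the verification elementary.

Use coordinates $(z,w,\tau)\in\mathbb C^{n-2}\times\mathbb C\times\mathbb C$. Let $\chi$ be smooth and convex on $\mathbb R$, zero on $(-\infty,1]$ and positive on $(1,\infty)$. Put
$$\varphi(z,w)=\exp\big(-|w|^{-1/(1+|z|^2)}\big),\qquad \varphi(z,0)=0,$$
$$\rho=|\tau|^2+100\,\varphi(z,w)+\chi(|z|^2),\qquad \Omega=\{\rho<1\}.$$

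**Smoothness.** The function $\varphi$ is smooth and vanishes to infinite order on $w=0$. Put
$$y=\log|w|,\qquad \ell=\log(1+|z|^2),\qquad s=ye^{-\ell}.$$
On $\{\rho\le1\}$ we have $e^{-s}\ge\log100>e$, so $s<-1$ and $|w|<1$.

For $|w|<1$, the function $\rho$ is nondecreasing in the modulus of each coordinate and strictly increasing in $|w|$. Each of its three terms has positive radial derivative wherever that term is positive. Thus $\Omega$ is a smooth bounded complete Reinhardt domain. Its boundary contains the ball $\{|z|<1,\ w=0,\ \tau=1\}$.

**Pseudoconvexity.** Write $\varphi=\Psi(\ell,y)=\exp(-e^{-s})$. Along a line in the $(\ell,y)$-plane, $s''=-2s'\ell'-s\ell'^2$. So on the convex set $\{y<-e^\ell\}=\{s<-1\}$,
$$\Psi''=e^{-s}\Psi\,\big[(e^{-s}-1)s'^2-2s'\ell'-s\ell'^2\big]\ge e^{-s}\Psi\,(s'-\ell')^2\ge0.$$
Moreover $\Psi$ increases with $\ell$, and $\ell$ is convex in the variables $\log|z_j|$. Hence all three terms of $\rho$ are convex in logarithmic coordinates on the convex region $\{s<-1\}$. Therefore $\mathcal C$ is convex and $\Omega$ is pseudoconvex.

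**Condition $(V_1)$.** Here $\Lambda=\{1,2,\dots\}^n$. It suffices to show that the diameter of $\exp K_\beta(1)$ tends to zero, since each $\pi_jE_\beta$ is then an annulus of vanishing width.

Let $|\beta_\nu|\to\infty$ and $p_\nu,p'_\nu\in K_{\beta_\nu}(1)$, and suppose $\exp p_\nu\to a$ and $\exp p'_\nu\to a'$ in $[0,\infty)^n$. We must show that $a=a'$.

Adding $(1,\dots,1)/\sum_j\beta_j$ to a point of $K_\beta(1)$ takes it out of $\mathcal C$. Consequently,
$$\text{every limit of points of }\exp K_{\beta_\nu}(1)\text{ satisfies }\rho=1.\tag{10}$$
Let $m_\nu\in K_{\beta_\nu}(1)$ be the midpoint of $p_\nu$ and $p'_\nu$. Let $\bar\ell_\nu$ and $\bar y_\nu$ be the averages of the values of $\ell$ and $y$ at these two points.

Suppose the $z$-components of $a$ and $a'$ differ. The strict Cauchy–Schwarz inequality for $(1,z(a))$ and $(1,z(a'))$ gives $c>0$ with $\ell(m_\nu)\le\bar\ell_\nu-c$ for large $\nu$. Define $\tilde m_\nu$ by raising the $y$-coordinate of $m_\nu$ from $\bar y_\nu$ to $e^{-c}\bar y_\nu$. Then
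$$\varphi(\tilde m_\nu)\le\Psi(\bar\ell_\nu,\bar y_\nu)\le\tfrac12\big(\varphi(p_\nu)+\varphi(p'_\nu)\big).$$
The other two terms of $\rho$ are convex and do not involve $y$, so $\tilde m_\nu\in\mathcal C$. Also
$$\beta_\nu\cdot(\tilde m_\nu-m_\nu)\ge(1-e^{-c})|\bar y_\nu|.$$
It follows that $\tilde m_\nu\in K_{\beta_\nu}(1)$ and $1<|\bar y_\nu|<(1-e^{-c})^{-1}$.

Along a subsequence, $\exp m_\nu$ and $\exp\tilde m_\nu$ therefore converge to distinct points that differ only in $|w|$. This contradicts (10), because $\rho$ is strictly increasing in $|w|$. So the $z$-components agree.

Next, convexity of the three terms gives
$$\tfrac12\big(\rho(p_\nu)+\rho(p'_\nu)\big)-\rho(m_\nu)\ge\tfrac12\big(|\tau(p_\nu)|-|\tau(p'_\nu)|\big)^2.$$
The left side tends to zero by (10), so the $\tau$-components agree. Finally, $\rho(a)=\rho(a')=1$ forces the $w$-components to agree.

Thus $(V_1)$ holds. By Theorem C, $(MP_1)$ holds and $N_1$ is compact. By the Corollary, every $G_q$ is compact.

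**Failure of $(\tilde P_k)$ for $k\le n-2$.** Suppose $\lambda\in C^2(\Omega)$ satisfies (1) in degree $k$, with $\sigma_k(\lambda)\ge M$ near $b\Omega$. For small $\delta>0$, restrict $\lambda$ to the ball
$$\{z=(\zeta,0),\ w=0,\ \tau=1-\delta\},\qquad \zeta\in\mathbb C^k,\ |\zeta|<1.$$
Take $u=d\bar z_1\wedge\dots\wedge d\bar z_k$. Then $D=\sum_{j\le k}\lambda_{z_j\bar z_j}$ satisfies $D\ge M$ and $D\ge|\partial_\zeta\lambda|^2$ on this ball. For a fixed real test function $\psi\ne0$, integration by parts and Cauchy–Schwarz give
$$M\int\psi^2\le\int\psi^2D\le4\int|\partial\psi|^2.$$
This is impossible for large $M$. So $(\tilde P_k)$ fails, and hence so does $(P_k)$. ∎
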